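# Spectral asymmetry of dyons and the one-loop prepotential

Claude

*Autonomous unpublished manuscript*

## Contents

- Foreword
- **Chapter I: General introduction.** 1. The fractional charge of a soliton. 2. Precise formulation. 3. Survey of the results.
- **Chapter II: Properties of the regularized theory.** 1. Traces. 2. Behaviour at infinity. 3. The resolvent when $A_0=Y$.
- **Chapter III: Exact results.** 1. Fractionation and supersymmetry. 2. The direct computation of $\eta$. 3. The geometry of the Dirac sea. 4. Some physical consequences.
- Bibliography

## Foreword

Ferrari's thesis (1997b) reviews work on dyon spectra that appeared elsewhere, and presents one new result. The $\eta$ invariant of a Dirac operator in the field of an SU(2) monopole can be read off, by holomorphy, from a one-loop calculation in an $N=2$ theory. This is the result that I extend here, to dyons of any gauge group and to quantities finer than $\eta$.

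Chapter I states three theorems, chapter II collects the analytic tools, and chapter III contains the proofs. The formulas are exact in the background fields, which are treated as classical. I do not consider loops of the gauge multiplet or instantons, and I add nothing to what is known about the BPS spectrum itself.

# Chapter I. General introduction

## 1. The fractional charge of a soliton

### Monopoles

Solitons can carry a fractional fermion number (Jackiw and Rebbi 1976, Goldstone and Wilczek 1981). This number is $-\eta/2$, where $\eta$ is the spectral asymmetry of the Dirac Hamiltonian (see Lott 1984). For a monopole with a real Higgs field and a constant complex mass, $\eta$ was computed by Paranjape and Semenoff (1983); see also Niemi and Semenoff (1986). Ferrari (1997a, 1997b) related the answer to the Seiberg–Witten period $a_D$. Hollowood (1997) treated SU(2) monopoles embedded in an arbitrary gauge group.

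For BPS monopoles the whole difference between bosonic and fermionic spectral densities is also known. It follows from the index function of Callias (1978) and Weinberg (1979), and underlies the one-loop results of Kaul (1984), Rebhan et al. (2006), Chen et al. (2011) and Moore et al. (2015).

### Dyons

These exact calculations use a constant matrix that anticommutes with all of the Hamiltonian except a constant mass term. A general BPS state in a group of rank at least two has no such matrix. It has an electric field, and its two real Higgs fields do not commute (Lee and Yi 1998). The square of the Hamiltonian is then no longer block diagonal. To my knowledge, neither $\eta$ nor the spectral densities have been obtained exactly in this situation.

An effective action argument suggests that $\eta$ should acquire a vacuum polarization term. For abelian fields without magnetic charge, such terms have been studied rigorously (Gravejat et al. 2009, 2013). That argument says nothing about the integer part of $\eta$, its distribution in space, or its distribution in energy.

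## 2. Precise formulation

### The Hamiltonian

Let $V$ be a Hermitian bundle on $\mathbb R^3$ with a unitary connection $\nabla$. Put $p_k=-i\nabla_k$ and $[\nabla_j,\nabla_k]=i\epsilon_{jkl}B_l$. Let $X$, $Y$, $A_0$ be Hermitian endomorphisms of $V$. The complex Higgs field, bare mass included, is $X+iY$. Any representation of any compact gauge group gives such data. The Hamiltonian is

$$H=\begin{pmatrix}A_0-Y&D\\ D^\dagger&A_0+Y\end{pmatrix}=\alpha\cdot p+\beta X+\Gamma Y+A_0,\qquad D=\sigma\cdot p-iX,\tag{I.1}$$

where $\Gamma=\mathrm{diag}(-1,1)$. One has

$$D^\dagger D=p^2+X^2+\sigma\cdot\mathfrak b,\qquad \mathfrak b=B-\nabla X.$$

I write $\square f=\nabla^2f-[X,[X,f]]$. A BPS dyon satisfies $\mathfrak b=0$, $A_0=Y$ and $\square Y=0$.

### Boundary conditions

All fields are smooth, and every $O$ or $o$ estimate is understood to hold for all covariant derivatives as well. Outside a ball, $V$ splits into orthogonal line bundles $L_w$, one for each weight. Their projectors have derivatives $o(1/r)$. In this splitting I assume

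$$\begin{gathered}(X,\ Y,\ A_0)=\mathrm{diag}(x_w,\ y_w,\ v_w)+o(1),\\ (B,\ \nabla X,\ \nabla Y,\ \nabla A_0)=\frac{\hat r}{2r^2}\,\mathrm{diag}(n_w,\ \xi_w,\ q_w,\ e_w)+o(r^{-2}),\end{gathered}\tag{I.2}$$

and that the commutators of $X$, $Y$, $A_0$ are $o(r^{-2})$. These are the usual Coulomb boundary conditions. The magnetic charges $n_w$ are integers, and $\sum n_w=0$ by the Bianchi identity.

The complex masses are $M_w=x_w+iy_w$. I assume $|v_w|<|M_w|$, so that zero lies in a gap of the essential spectrum. I also assume $x_w\ne0$, which a constant chiral rotation can always arrange. Finally,

$$\mathrm{Log}\,M_w:=\log|M_w|+i\arctan(y_w/x_w).$$

### Regularization

With an electric potential present the regularization must respect gauge invariance, so I use that of Pauli and Villars. Fix $N\ge4$, distinct real numbers $\lambda_j$ and real coefficients $c_j$, with

$$\lambda_0=0,\qquad c_0=1,\qquad \sum_jc_j\lambda_j^k=0\quad(0\le k<N).$$

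For a quantity $T$ depending on $X$, define

$$\overline T=\sum_jc_j\,T(X+\Lambda\lambda_j),$$

with $\Lambda$ large. The bar annihilates polynomials in $x_w$ of degree less than $N$.

Let $\chi=\chi_1(r/\ell)$, where $\chi_1$ is smooth, compactly supported and equal to 1 near the origin. With $\mathrm{sign}\,0=0$, put

$$\eta_\Lambda=\lim_{\ell\to\infty}\mathrm{Tr}\,\chi\,\overline{\mathrm{sign}\,H},\qquad \eta=\lim_{\Lambda\to\infty}\eta_\Lambda.\tag{I.3}$$

Writing $R=(H-E)^{-1}$, we have $\mathrm{sign}\,H=\frac1\pi\,\mathrm{p.v.}\!\int R\,d\omega$ along $E=i\omega$.

A hypermultiplet also contains two complex squarks, with wave operator

$$L_0=p^2+X^2+Y^2-(E-A_0)^2,\qquad G_0=L_0^{-1}.$$

The vacuum energy is $\frac1{2\pi}\int d\omega\,[\,2\,\mathrm{Tr}\log L_0-\mathrm{Tr}\log(H-E)]$. Varying $A_0$ by a compactly supported endomorphism $f$ gives the charge measured by $f$. It equals $-\frac1{2\pi}\,\mathrm{p.v.}\!\int Z_f(i\omega)\,d\omega$, where

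$$Z_f(E)=\mathrm{Tr}\,f\,\overline R-2\,\mathrm{Tr}\,f\,\overline{\{E-A_0,G_0\}}.\tag{I.4}$$

The asymmetry $\eta^{\rm hyp}_\Lambda$ of the hypermultiplet is the limit of $\frac1\pi\,\mathrm{p.v.}\!\int Z_\chi\,d\omega$ as $\ell\to\infty$.

## 3. Survey of the results

### The hypermultiplet

**Theorem 1.** *Suppose $B=\nabla X$ and $A_0=Y$. Let $g_E(\mathbf r)=\overline{G_0}(\mathbf r,\mathbf r)$. For every non-real $E$,*

$$Z_f(E)=\frac1E\int\mathrm{tr}\,f\,\square g_E,\tag{I.5}$$

$$\lim_{\ell\to\infty}Z_\chi(E)=-\frac1{2E}\sum_w\overline{\left(\frac{n_wx_w+q_wE}{\sqrt{x_w^2+2Ey_w-E^2}}\right)},\tag{I.6}$$

*where the root has positive real part. The non-abelian charge density of the vacuum is $-\frac12\square U$, with*

$$U=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g_{i\omega}}{i\omega}\,d\omega\ \xrightarrow[r\to\infty]{}\ \frac1{2\pi^2}\,\mathrm{diag}\,\overline{\mathrm{Im}(M_w\,\mathrm{Log}\,M_w)}.\tag{I.7}$$

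*The total asymmetry is*

$$\eta_\Lambda^{\rm hyp}=\frac1\pi\sum_w\overline{\mathrm{Im}\,[(n_w+iq_w)\,\mathrm{Log}\,M_w]}.\tag{I.8}$$

As $\Lambda\to\infty$ the bar drops out of (I.6). It also drops out of (I.8) if $\sum q_w=0$, as is the case for a semisimple group.

For $y_w=q_w=0$, equation (I.6) reduces to the Callias–Weinberg function. The combination $M\,\mathrm{Log}\,M$ in (I.7) is the contribution of a hypermultiplet to the one-loop $a_D$.

### The Dirac operator alone

Join $H$ to the operator $H_0$ that has $Y=A_0=0$ by two straight segments, keeping $D$ fixed:

$$(Y,A_0):\quad(0,0)\longrightarrow(Y,Y)\longrightarrow(Y,A_0).\tag{I.9}$$

The essential gap stays open along this path. Let $\nu$ be the total change in the signs of the eigenvalues that meet zero. An upward crossing counts $2$, and leaving zero upwards counts $1$.

**Theorem 2.** *For every background satisfying the boundary conditions, with no field equation imposed, the limit $\eta_\Lambda$ exists. If $\sum e_w=0$, then $\eta$ exists, is independent of the regulators, and equals*

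$$\boxed{\ \eta=\frac1\pi\sum_w\Big[\,n_w\arctan\frac{y_w}{x_w}+\frac23\,e_w\log|M_w|\,\Big]+\nu.\ }\tag{I.10}$$

*For arbitrary $e_w$, the same formula with a bar over the bracket gives $\eta_\Lambda$. Moreover:*

- *If $A_0=Y$, then $\nu$ is the signature of the form $\langle\psi,Y\psi\rangle$ on $\ker D$. In particular $\nu=0$ for every BPS dyon.*
- *If $A_0=-Y$, then $\nu$ is minus the signature of this form on $\ker D^\dagger$.*
- *Whenever $\sum e_w=0$, one has $\ \eta+\dim\ker H\equiv\frac1\pi\sum_w\big[n_w\arg M_w+\frac23e_w\log|M_w|\big]\pmod 2$.*

### The moduli space

For a family of Dirac operators, $\eta$ is the term of degree zero of a differential form on the parameter space (Bismut and Cheeger 1989). The next term is the Berry curvature of the Dirac sea.

Theorem 3, stated in section III.3, computes this curvature over the moduli space of BPS monopoles, in the setting of the thesis but for any group and magnetic charge. It is again given by $\mathrm{Im}(M\log M)$. The same calculation gives the exact curvature of the determinant of the bundle of zero modes, studied by Manton and Schroers (1993) and by Brennan and Moore (2016).

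# Chapter II. Properties of the regularized theory

## 1. Traces

### Words and their order

A *word* is a finite product of the following letters, whose orders add:

| Letter | Order |
|---|---|
| $R$ | $-1$ |
| $G_0$, and $G$ of section II.3 | $-2$ |
| $p_k$, $X$, $E$ | $1$ |
| a matrix function independent of the regulator mass, bounded with all its derivatives | $0$ |

Here $E$ is either a fixed non-real number, or runs over a line $E_0+i\omega$ on which all the resolvents exist.

Use the Sobolev norms $\|(p^2+1+\omega^2)^{s/2}u\|$. By the elliptic estimates, a word of order $d$ maps $H^s$ to $H^{s-d}$, uniformly in $\omega$. This remains true after conjugation by $\langle\mathbf r-\mathbf r_0\rangle^k$, uniformly in $\mathbf r_0$. To see it, commute the weight through each resolvent and use induction on $k$.

For $s>3/2$, a delta function has norm $O(\langle\omega\rangle^{3/2-s})$ in $H^{-s}$. Hence a word $T$ of order $d<-3$ has a Hölder continuous kernel that decreases rapidly off the diagonal. If its matrix factors together decay like $r^{-k}$, then

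$$|T(\mathbf r,\mathbf r)|\le C\,\langle\omega\rangle^{d+3}\langle r\rangle^{-k}.\tag{II.1}$$

When $k>3$ the trace exists, is the integral of the diagonal, and is cyclic. These are standard properties of uniformly elliptic operators (Shubin 1992).

### The effect of the regulators

**Lemma 1.** *If $T$ is a word of order $d$, then $\overline T$ is a finite linear combination of words of order at most $d-N$.*

*Proof.* Under $X\to X+s$, the resolvents become

$$R_s=R-sR\beta R_s,\qquad G_s=G-G(2sX+s^2)G_s,$$

and likewise for $G_0$. Iterate each identity $N$ times. Every power of $s$ lowers the order by at least one, including those that come from a letter $X$. The terms of degree less than $N$ in $s$ contain no shifted resolvent, so the bar annihilates them. ∎

This expansion is made letter by letter, so it commutes with cyclic permutations. All the words traced below have order at most zero, and $N\ge4$. Their traces can therefore be rearranged freely. **From now on every trace carries a bar, which I omit.**

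## 2. Behaviour at infinity

Given a word $T$, let $T^\infty(p)$ be the matrix obtained by replacing $p_k$ by numbers and the fields by their limits at infinity.

**Lemma 2.** *Let $E$ be non-real, and let $T$ be a word, or a barred word, of order $d<-3$. In a frame adapted to the $L_w$, as $r\to\infty$,*

$$T(\mathbf r,\mathbf r)\to\int\frac{d^3p}{(2\pi)^3}\,T^\infty(p).$$

*If $T$ contains a factor $\gamma$ with $r^2\gamma\to\gamma^\infty(\hat r)$, the same holds for $r^2T(\mathbf r,\mathbf r)$, with $\gamma$ replaced by $\gamma^\infty$ in $T^\infty$. For words $T_k$ of this second kind,*

$$\lim_{\ell\to\infty}\mathrm{Tr}\,(\partial_k\chi)\,T_k=-\oint d^2\hat r\ \hat r_k\int\frac{d^3p}{(2\pi)^3}\,\mathrm{tr}\,T_k^\infty.\tag{II.2}$$

*If $d<-4$, this limit commutes with integration over $\omega$.*

*Proof.* Take points $\mathbf r_n\to\infty$ whose directions converge. Move $\mathbf r_n$ to the origin and use the radial gauge there.

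By (I.2), the gauge potential tends to zero, the fields tend to constants, and $r_n^2\gamma$ tends to $\gamma^\infty$. The convergence is locally uniform with all derivatives. All these coefficients obey polynomial bounds independent of $n$.

For a Schwartz function $u$,

$$R_nu-R_\infty u=-R_n(H_n-H_\infty)R_\infty u.$$

By the weighted estimates, this tends to zero in the Schwartz topology. The same argument applies to $G$ and $G_0$. So the kernel of each word converges as a distribution. The kernels are locally equicontinuous, hence they also converge at the origin.

Equation (II.2) follows because $\int_0^\infty\partial_r\chi\,dr=-1$. The last assertion is dominated convergence, using (II.1). ∎

With $\Delta_p=p^2+z$, the integrals needed are

$$\int\frac{d^3p}{(2\pi)^3}\Big(\frac1{\Delta_p^2},\ \frac1{\Delta_p^3},\ \frac{p_jp_k}{\Delta_p^4}\Big)=\Big(\frac1{8\pi z^{1/2}},\ \frac1{32\pi z^{3/2}},\ \frac{\delta_{jk}}{192\pi z^{3/2}}\Big).\tag{II.3}$$

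Under the bar, $\int\frac{d^3p}{(2\pi)^3}\Delta_p^{-1}=-\sqrt z/4\pi$. For $z=m^2+\omega^2$, again under the bar,

$$\int z^{-3/2}d\omega=\frac2{m^2},\qquad\int z^{-1/2}d\omega=\int\omega^2z^{-3/2}d\omega=-2\log m.\tag{II.4}$$

## 3. The resolvent when $A_0=Y$

When $A_0=Y$, the upper left block of $H$ vanishes. Eliminating the upper component gives, for $E\neq0$,

$$R=\begin{pmatrix}(DGD^\dagger-1)/E&DG\\ GD^\dagger&EG\end{pmatrix},\qquad G=L^{-1},\qquad L=D^\dagger D+2EY-E^2.\tag{II.5}$$

In particular $G$ exists whenever $R$ does. This replaces the squaring of $H$. The idea of expressing a spinor propagator through a scalar one is due, for instantons, to Brown et al. (1978).

We have $L=L_0+\sigma\cdot\mathfrak b$. The operator $L_0$ is invertible for non-real $E$, because

$$\mathrm{Im}\,\frac{\langle u,L_0u\rangle}E=-\mathrm{Im}\,E\,\Big(\frac{\langle u,(p^2+X^2)u\rangle}{|E|^2}+\|u\|^2\Big).$$

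It is also invertible in a strip around the imaginary axis, because $p^2+X^2$ is bounded below by a positive constant. Indeed, its essential spectrum starts at $\min x_w^2$, and a zero mode would have constant norm.

Two algebraic identities will be used. For an endomorphism $f$ of $V$,

$$\tfrac12\,\mathrm{tr}_{\rm spin}\,D^\dagger fD=p_kfp_k+XfX=\tfrac12\{p^2+X^2,f\}+\tfrac12\square f.\tag{II.6}$$

For a scalar function $\chi$,

$$D^\dagger\chi D=\tfrac12\{D^\dagger D,\chi\}+K,\qquad K=\tfrac12\nabla^2\chi+\sigma\cdot(\nabla\chi\times p)-X\,\sigma\cdot\nabla\chi.\tag{II.7}$$

The second follows from $K=\frac12([D^\dagger,\chi]D+D^\dagger[\chi,D])$.

# Chapter III. Exact results

## 1. Fractionation and supersymmetry

This section proves Theorem 1.

### The local identity

Since $\mathfrak b=0$, the operator $G$ is $G_0$ times the unit spin matrix. By (II.5) and (II.6), the upper block of $R$ contributes to $\mathrm{Tr}\,fR$ the amount

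$$\frac1E\,\mathrm{Tr}\,f\{p^2+X^2,G_0\}+\frac1E\,\mathrm{Tr}\,(\square f)G_0.$$

The definition of $G_0$ gives

$$\{p^2+X^2,G_0\}=2+2E^2G_0-2E\{Y,G_0\},$$

and the bar removes the constant. The lower block contributes $2E\,\mathrm{Tr}\,fG_0$. Adding the two,

$$\mathrm{Tr}\,fR=2\,\mathrm{Tr}\,f\{E-Y,G_0\}+\frac1E\,\mathrm{Tr}\,(\square f)G_0.$$

The first term is exactly the squark term in (I.4). Integrating the second by parts proves (I.5).

### The flux at infinity

Put $z_w=x_w^2+2Ey_w-E^2$. Lemma 2 gives $g_E\to-\mathrm{diag}\,\overline{\sqrt{z_w}}/4\pi$.

The derivative $\nabla_kg_E$ is the diagonal of $-G_0[\nabla_k,L_0]G_0$. The commutator $[\nabla_k,p^2]$ gives a term odd in $p$, which integrates to zero. The rest of $[\nabla_k,L_0]$ is $\nabla_k(X^2+2EY)$. As $\xi_w=n_w$, we find

$$r^2\nabla g_E\to-\frac{\hat r}{8\pi}\,\mathrm{diag}\,\overline{\Big(\frac{n_wx_w+q_wE}{\sqrt{z_w}}\Big)}.\tag{III.1}$$

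Taking $f=\chi$ in (I.5) now yields (I.6).

Near $E=0$, both $g_E$ and $r^2\nabla g_E$ are holomorphic in $E$ and bounded uniformly in $\mathbf r$. At large $\omega$ they obey (II.1). So the limits commute with the principal value integrals over $\omega$.

It remains to evaluate these integrals. Shifting the contour to $E=y_w+i\omega$ and using (II.4) gives

$$\int z_w^{-1/2}d\omega=-2\log|M_w|,\qquad\int z_w^{-3/2}d\omega=2/|M_w|^2.$$

The integrals with a factor $1/E$ vanish at $y_w=0$, and differentiating in $y_w$ removes that factor. Therefore, under the bar,

$$\mathrm{p.v.}\!\int\frac{d\omega}{E\sqrt{z_w}}=-\frac2{x_w}\arctan\frac{y_w}{x_w},\qquad\mathrm{p.v.}\!\int\frac{\sqrt{z_w}}E\,d\omega=-2\,\mathrm{Im}(M_w\,\mathrm{Log}\,M_w).$$

These give (I.7) and (I.8). ∎

## 2. The direct computation of $\eta$

This section proves Theorem 2. The starting point is $H_0$. It anticommutes with $\Gamma$, as do its regulators, so $\mathrm{Tr}\,\chi\,\mathrm{sign}\,H_0=0$ for every $\ell$. We follow this quantity along the path (I.9).

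### The variation formula

On either segment, $dH/dt=W$ is a bounded matrix function. For large $\Lambda$ the regulators have no spectrum in $[-1,1]$.

Near a given value of $t$, choose a small $E_0>0$ outside the spectrum of $H$. Then $\mathrm{sign}\,H-\mathrm{sign}(H-E_0)$ has finite rank. As $\ell\to\infty$, its trace against $\chi$ tends to twice the number of eigenvalues in $(0,E_0)$, plus $\dim\ker H$. The jumps of this integer are, by definition, those of $\nu$.

On the line $E=E_0+i\omega$,

$$\partial_t\mathrm{Tr}\,\chi R=-\partial_E\mathrm{Tr}\,\chi WR+\mathcal B,\qquad\mathcal B=\mathrm{Tr}\,\chi WR^2-\mathrm{Tr}\,WR\chi R.$$

The total derivative integrates to zero by (II.1). Thus

$$\partial_t\mathrm{Tr}\,\chi\,\mathrm{sign}(H-E_0)=\frac1\pi\int\mathcal B\,d\omega.\tag{III.2}$$

We shall write $\mathcal B$ as a sum of words of order at most $-4$ before barring, each containing a derivative of $\chi$ and a factor $O(r^{-2})$. Lemma 2 then gives the limit $\ell\to\infty$. The bound (II.1) is locally uniform in $t$, so the limit also commutes with integration over $t$. Finitely many choices of $E_0$ cover the path.

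The limits are sums over weights, and I drop the index $w$ while computing them.

### The first segment

Here $W=\mathrm{diag}(0,2Y)$, and (II.5) applies with $Y$ replaced by $tY$. Put

$$S=D^\dagger D+E^2=L+2E(E-tY).$$

By (II.7), the lower blocks of $R^2$ and $R\chi R$ are $GSG$ and $G(\frac12\{\chi,S\}+K)G$. Since $Y$ commutes with $\chi$,

$$\mathcal B=\mathrm{Tr}\,Y\big([\chi,G]SG-GS[\chi,G]\big)-2\,\mathrm{Tr}\,KGYG.$$

Insert the second expression for $S$, and use $(E-tY)GY-YG(E-tY)=E[G,Y]$. This gives

$$\mathcal B=-2E^2\,\mathrm{Tr}\,[L,\chi]\,G^2\,[L,Y]\,G^2-2\,\mathrm{Tr}\,KGYG.\tag{III.3}$$

Let $z=x^2+2tEy-E^2$. There are three contributions.

*The commutator term.* We have $[L,\chi]=-2i\nabla\chi\cdot p-\nabla^2\chi$. The part $\nabla^2\chi$ contributes $O(1/\ell)$. Also $[L,Y]=-i\{p_k,\nabla_kY\}$, up to terms with coefficients $o(r^{-2})$. By (II.2) and (II.3), the limit is

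$$-\frac{E^2q}{6z^{3/2}}.$$

*The scalar part of $K$.* Integration by parts gives

$$-\mathrm{Tr}\,(\nabla^2\chi)GYG=\mathrm{Tr}\,(\partial_k\chi)[\nabla_k,GYG].$$

Use $[\nabla_k,G]=-G[\nabla_k,L]G$. As in (III.1), only the part $\nabla_k(X^2+2tEY)$ of $[\nabla_k,L]$ survives. Including the term in $\nabla_kY$, the limit is

$$-\frac q{2z^{1/2}}+\frac{y\,(x\xi+tEq)}{2z^{3/2}}.$$

*The spin part of $K$.* Write

$$GYG=G_0YG_0-G_0(\sigma\cdot\mathfrak b)GYG-G_0YG_0(\sigma\cdot\mathfrak b)G.$$

The first term has zero spin trace against this part of $K$. At infinity the other two become $-2y\,\sigma\cdot\mathfrak b/\Delta_p^3$. The term $\sigma\cdot(\nabla\chi\times p)$ is odd in $p$ and drops out. The term $-X\sigma\cdot\nabla\chi$ gives

$$\frac{xy\,(n-\xi)}{2z^{3/2}}.$$

The scalar charge $\xi$ cancels in the sum, and

$$\mathcal B\to\sum_w\Big[-\frac q{2z^{1/2}}+\frac{nxy+tEyq}{2z^{3/2}}-\frac{E^2q}{6z^{3/2}}\Big].$$

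This limit is holomorphic throughout the gap. For each weight we may therefore move the contour to $E=ty+i\omega$. There $z=m_t^2+\omega^2$, with $m_t^2=x^2+t^2y^2$. By (II.4), the integral over $\omega$ is

$$\frac{nxy}{m_t^2}+\frac23\,q\Big(\log m_t+\frac{t^2y^2}{m_t^2}\Big)=\frac d{dt}\Big(n\arctan\frac{ty}x+\frac23\,t\,q\log m_t\Big).$$

The continuous part of the variation along this segment is thus

$$\frac1\pi\sum_w\overline{\Big[n_w\arctan\frac{y_w}{x_w}+\frac23\,q_w\log|M_w|\Big]}.\tag{III.4}$$

### The second segment

Now $W=A_0-Y$ contains no Dirac matrix. Symmetrizing the first term of $\mathcal B$ gives

$$\mathcal B=\tfrac12\mathrm{Tr}\,[W,R][R,\chi]=-\tfrac12\mathrm{Tr}\,[H,\chi]\,R^2\,[H,W]\,R^2.$$

Here $[H,\chi]=-i\alpha\cdot\nabla\chi$ and $[H,W]=-i\alpha\cdot\nabla W+o(r^{-2})$.

At infinity $R$ becomes $(h-\varepsilon)^{-1}$, where $h=\alpha\cdot p+\beta x+\Gamma y$ and $\varepsilon$ is $E$ minus the limit of the potential. With $z=|M|^2-\varepsilon^2$, the Dirac trace is

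$$\mathrm{tr}\,\alpha_j(h-\varepsilon)^{-2}\alpha_k(h-\varepsilon)^{-2}=\frac{4\delta_{jk}}{\Delta_p^2}+\frac{32\,\varepsilon^2p_jp_k}{\Delta_p^4}.$$

Hence

$$\mathcal B\to-\frac12\sum_w(e-q)\Big(\frac1{z^{1/2}}+\frac{\varepsilon^2}{3z^{3/2}}\Big).$$

Move the contour to $\varepsilon=i\omega$ and use (II.4). This segment contributes

$$\frac2{3\pi}\sum_w(e_w-q_w)\,\overline{\log|M_w|}.$$

Adding (III.4) and $\nu$ gives the barred form of (I.10). If $\sum e_w=0$, the contribution of each regulator tends to zero as $\Lambda\to\infty$. This proves (I.10).

### The integer

On the first segment, a vector $(u,\psi)$ lies in the kernel exactly when

$$D\psi=0,\qquad D^\dagger u=-2tY\psi.$$

The operator $D$ is Fredholm, so for $t>0$ the second equation is solvable exactly when $Y\psi\perp\ker D$. Thus $\dim\ker H$ equals $\dim\ker D^\dagger$ plus the nullity of the form $Y$ on $\ker D$. This does not depend on $t>0$, so no eigenvalue meets zero there.

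At $t=0$ the kernel is $\ker D^\dagger\oplus\ker D$. By first-order perturbation theory, each nonzero eigenvalue $\lambda$ of the form produces a level $2t\lambda+O(t^2)$. By the count just made, all the other levels stay at zero. Hence $\nu$ is the signature when $A_0=Y$. If $\mathfrak b=0$, then $D^\dagger D>0$ and $\nu=0$.

Exchanging the two blocks of $H$ replaces $(X,Y,\lambda_j)$ by $(-X,-Y,-\lambda_j)$ and $D$ by $D^\dagger$. It leaves the bracket in (I.10) unchanged. This gives the case $A_0=-Y$.

Finally, the definition of $\nu$ gives $\nu\equiv\dim\ker H_0+\dim\ker H\pmod2$. The index theorem of Callias (1978; see Anghel 1993) states that

$$\dim\ker D^\dagger-\dim\ker D=\sum_{x_w>0}n_w=-\sum_{x_w<0}n_w.\tag{III.5}$$

Modulo $2\pi$, the angle $\arg M_w$ exceeds $\arctan(y_w/x_w)$ by $\pi$ exactly when $x_w<0$. The congruence follows. ∎

## 3. The geometry of the Dirac sea

### Families of monopoles

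Return to the setting of the thesis: $A_0=0$, and $Y=y$ is a nonzero constant. Let $(\nabla,X)$ vary in a smooth family of solutions of $B=\nabla X$, with $x_w$ and $n_w$ fixed. Take the $\lambda_j$ positive for $j\geq1$.

Write $P_\mu=(p_k,X)$ for $\mu=1,\dots,4$. Let $\delta_1,\delta_2$ be the covariant derivatives along two coordinates of the family, and put

$$a_\mu=[\delta_1,P_\mu],\qquad b_\mu=[\delta_2,P_\mu],\qquad[\delta_1,\delta_2]=iF.$$

As usual these derivatives are taken in background gauge, $[P_\mu,a_\mu]=[P_\mu,b_\mu]=0$. I assume the Coulomb behaviour

$$a,\,b=O(r^{-2}),\qquad F=O(r^{-1}),\qquad\nabla F=\frac{\hat r}{2r^2}\,\mathrm{diag}(f_w)+o(r^{-2}).$$

The Jacobi identity gives $\delta_1b_\mu-\delta_2a_\mu=i[F,P_\mu]$. Differentiating the gauge conditions and subtracting then gives

$$\square F=2i\,[a_\mu,b_\mu].\tag{III.6}$$

The trace of this equation shows that $\sum f_w=0$.

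For a projector $\Pi$, the trace of the curvature of the projected connection is

$$i\Omega=\mathrm{Tr}\,\Pi[\delta_1\Pi,\delta_2\Pi]+i\,\mathrm{Tr}\,\Pi F.$$

For the Dirac sea, $\Pi=\frac12(1-\mathrm{sign}\,H)$. I define its regularized curvature by the resolvent form of this expression, with barred traces and $E=i\omega$:

$$i\Omega_\Lambda=\frac1{4\pi}\int d\omega\,\Big[\mathrm{Tr}\,R^2(\delta_1H)R(\delta_2H)-(1\leftrightarrow2)\Big]-\frac i2\lim_{\ell\to\infty}\mathrm{Tr}\,\chi F\,\mathrm{sign}\,H.\tag{III.7}$$

**Theorem 3.** *With the principal branch of the logarithm, the Berry curvature of the Dirac sea is*

$$\lim_{\Lambda\to\infty}\Omega_\Lambda=\frac1{2\pi}\sum_wf_w\,\mathrm{Im}(M_w\log M_w).\tag{III.8}$$

*The curvature of the line bundle $\det\ker D^\dagger$, with its $L^2$ connection, is*

$$\Omega_0=\sum_{x_w<0}x_wf_w.\tag{III.9}$$

### Reduction to the scalar Green function

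In this section put

$$z=y^2+\omega^2,\qquad G=(p^2+X^2+z)^{-1},\qquad\tilde G=(DD^\dagger+z)^{-1}=\frac{1-DGD^\dagger}z,$$

and let $g_z$ be the barred diagonal of the scalar operator $G$. Then $R=(H+i\omega)\mathcal G$, with $\mathcal G=\mathrm{diag}(\tilde G,G)$.

Only the part of the first trace in (III.7) that is even in $\omega$ contributes. Since $\delta H$ anticommutes with $\Gamma$, this part is

$$-y\,\mathrm{Tr}\,\Gamma\mathcal G(\delta_1H)\mathcal G(\delta_2H)=y\,(T_{12}-T_{21}),\qquad T_{12}=\mathrm{Tr}\,\tilde G(\delta_1D)G(\delta_2D^\dagger).$$

With $N_i=D^\dagger\delta_iD$, the expression for $\tilde G$ gives

$$zT_{12}=\mathrm{Tr}\,G(\delta_2D^\dagger)(\delta_1D)-\mathrm{Tr}\,GN_1GN_2^\dagger.\tag{III.10}$$

The last term is symmetric in 1 and 2. To see this, write $D=\tau_\mu P_\mu$ with $\tau=(\sigma,-i)$. Then

$$\tau_\mu^\dagger\tau_\nu=\delta_{\mu\nu}+i\zeta^l_{\mu\nu}\sigma_l,$$

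where the $\zeta^l$ are real and antisymmetric. The gauge condition and the linearized Bogomolny equation together say that $\tau_\mu^\dagger\tau_\nu[P_\mu,a_\nu]=0$. Therefore

$$N_1=\tfrac12\tau_\mu^\dagger\tau_\nu\{P_\mu,a_\nu\}=N_1^0+i\sigma_lN_1^l,$$

where the four operators $N_1^\kappa$ are Hermitian and act trivially on spin. The same holds for $N_2$. The last trace in (III.10) is thus $2\sum_\kappa\mathrm{Tr}\,GN_1^\kappa GN_2^\kappa$, which is symmetric.

The first term of (III.10) has spin trace $2\,\mathrm{Tr}\,Gb_\mu a_\mu$. Using (III.6),

$$z\,(T_{12}-T_{21})=-2\int\mathrm{tr}\,g_z[a_\mu,b_\mu]=i\int\mathrm{tr}\,g_z\,\square F.\tag{III.11}$$

Moreover, (II.6) gives

$$z\,\mathrm{Tr}\,f(G-\tilde G)=\int\mathrm{tr}\,f\,\square g_z,\tag{III.12}$$

where the trace on the left includes spin.

### The surface term

Define $\mathcal U=\frac y\pi\int g_z\,d\omega/z$. By (III.11), the first term of (III.7) is $\frac i2\int\mathrm{tr}\,\mathcal U\,\square F$. By (III.12), the second is $-\frac i2\lim\int\chi\,\mathrm{tr}\,F\,\square\mathcal U$.

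Since $F\,\nabla\mathcal U=O(r^{-3})$, Green's formula leaves

$$\Omega_\Lambda=\tfrac12\oint\mathrm{tr}\,\mathcal U\,\nabla_rF=\pi\sum_w\mathcal U_wf_w,$$

where $\mathcal U_w$ is the limit of $\mathcal U$ on $L_w$. By Lemma 2,

$$\mathcal U_w=-\frac y{4\pi^2}\int\frac{\overline{\sqrt{x_w^2+z}}}z\,d\omega=\frac1{2\pi^2}\,\overline{\mathrm{Im}(M_w\log M_w)}.$$

For the last equality, note that before barring the integrand has an $x$-derivative whose integral gives $-\arctan(x/y)/2\pi^2$. The $x$-derivative of $\mathrm{Im}(M\log M)/2\pi^2$ is $\arg M/2\pi^2$, which differs from this by a constant. The bar removes the resulting linear function.

A regulator of mass $s\to+\infty$ contributes $y\log s+y+o(1)$ to $\mathrm{Im}(M\log M)$, for every $w$. It drops out because $\sum f_w=0$. This proves (III.8).

For (III.9), work at $z=0$. The projector on $\ker D^\dagger$ is $\Pi_0=1-DGD^\dagger$, and it vanishes for the regulators. Differentiating $D^\dagger\Pi_0=0$ gives

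$$\mathrm{Tr}\,\Pi_0[\delta_1\Pi_0,\delta_2\Pi_0]=\mathrm{Tr}\,\Pi_0(\delta_1D)G(\delta_2D^\dagger)-(1\leftrightarrow2).$$

The calculation of (III.11) applies with $\Pi_0$ in place of $z\tilde G$, and gives $i\int\mathrm{tr}\,g_0\square F$. Likewise (III.12) becomes $\mathrm{Tr}\,f\Pi_0=-\int\mathrm{tr}\,f\,\square g_0$.

Green's formula and the limit $g_0\to-\mathrm{diag}\,\overline{|x_w|}/4\pi$ now give

$$\Omega_0=-\tfrac12\sum_w\overline{|x_w|}\,f_w.$$

For large positive regulator masses, $\overline{|x_w|}=|x_w|-x_w$. This is (III.9). ∎

## 4. Some physical consequences

### The formula of the thesis

Take $A_0=0$ and $Y=y$ constant. Along the second segment of (I.9), the zero modes of $D^\dagger$ move from $0$ to $-y$, and no other level meets zero. Theorem 2 and (III.5) give

$$\eta=\frac1\pi\sum_wn_w\arctan\frac{y}{x_w}-\frac{\mathrm{sign}\,y}2\sum_wn_w\,\mathrm{sign}\,x_w=-\frac1\pi\sum_wn_w\arctan\frac{x_w}y.$$

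For an SU(2) doublet, put $n_w=\pm n_m$ and $y=-\mu_2$. This is then the result of Paranjape and Semenoff, equation (II.103) of the thesis, with its normalization.

### Holomorphy requires the squarks

For a BPS dyon, $e_w=q_w$ and $\nu=0$. Theorems 1 and 2 then give, when $\sum q_w=0$,

$$\eta^{\rm hyp}-\eta=\frac1{3\pi}\sum_wq_w\log|M_w|.$$

The fractions $2/3$ and $1/3$ are the familiar shares of fermions and scalars in the one-loop $\beta$ function.

For a monopole the difference vanishes, which explains why the holomorphy argument of the thesis gives the invariant of the Dirac operator itself. For a dyon, only the complete hypermultiplet depends on the charges through the holomorphic combination $n_w+iq_w$.

### The invariant is not topological

For a BPS dyon, $\square X=\square Y=0$. Green's formula then gives $\sum x_wq_w=\sum y_wn_w$. For the triplet of SU(3) we also have $\sum q_w=0$, so $q$ can only move in the direction

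$$(x_2-x_3,\ x_3-x_1,\ x_1-x_2).$$

Lee and Yi (1998) showed that, for misaligned Higgs expectation values, the electric charges do change with the separation of two distinct monopoles. By (I.10), $\eta$ changes in proportion to

$$(x_2-x_3)\log|M_1|+(x_3-x_1)\log|M_2|+(x_1-x_2)\log|M_3|,$$

which is nonzero for generic masses. The fractional charge therefore varies over the moduli space, at fixed magnetic charge and in a fixed vacuum.

### The Witten effect

For a diagonal matrix $h$, consider the one-form $\mathcal A_h(a)=\oint\mathrm{tr}\,h\,a_r$ on the framed moduli space. Such one-forms describe the $\theta$ angle in monopole quantum mechanics (Witten 1979, Moore et al. 2015). The Jacobi identity used for (III.6) gives $d\mathcal A_h=-2\pi\sum h_wf_w$. Equation (III.8) can thus be written

$$\Omega=-\frac1{4\pi^2}\,d\mathcal A_h,\qquad h_w=\mathrm{Im}(M_w\log M_w).$$

The Berry curvature produced by a massive quark is exactly that of a $\theta$ term whose coefficient is given by the one-loop $a_D$. This holds for every nonzero quark mass $M_w$ allowed above, and also where the monopole cores overlap.

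# Bibliography

Anghel N, Geom. Funct. Anal. **3** (1993) 431.

Bismut J-M and Cheeger J, J. Amer. Math. Soc. **2** (1989) 33.

Brennan T D and Moore G, arXiv:1610.00697 (2016).

Brown L, Carlitz R, Creamer D and Lee C, Phys. Rev. **D17** (1978) 1583.

Callias C, Comm. Math. Phys. **62** (1978) 213.

Chen H-Y, Dorey N and Petunin K, arXiv:1105.4584 (2011).

Ferrari F, Phys. Rev. Lett. **78** (1997a) 795.

Ferrari F, *Dualité couplage fort/couplage faible dans les théories de jauge non-abéliennes*, thesis, Université Paris VI, hep-th/9705071 (1997b).

Goldstone J and Wilczek F, Phys. Rev. Lett. **47** (1981) 986.

Gravejat P, Hainzl C, Lewin M and Séré É, Arch. Ration. Mech. Anal. **208** (2013) 603.

Gravejat P, Lewin M and Séré É, Comm. Math. Phys. **286** (2009) 179.

Hollowood T, hep-th/9705041 (1997).

Jackiw R and Rebbi C, Phys. Rev. **D13** (1976) 3398.

Kaul R, Phys. Lett. **B143** (1984) 427.

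Lee K and Yi P, Phys. Rev. **D58** (1998) 066005.

Lott J, Comm. Math. Phys. **93** (1984) 533.

Manton N and Schroers B, Ann. Phys. **225** (1993) 290.

Moore G, Royston A and Van den Bleeken D, arXiv:1512.08924 (2015).

Niemi A and Semenoff G, Phys. Rep. **135** (1986) 99.

Paranjape M and Semenoff G, Phys. Lett. **B132** (1983) 369.

Rebhan A, van Nieuwenhuizen P and Wimmer R, hep-th/0601029 (2006).

Shubin M, Astérisque **207** (1992) 35.

Weinberg E, Phys. Rev. **D20** (1979) 936.

Witten E, Phys. Lett. **B86** (1979) 283.
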